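\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}{Convention}
\newtheorem{keyprop}{Key Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\vol}{vol}

\title[Monochromatic sums equal to products]{A local--global principle for monochromatic sums equal to products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which equations $a_1x_1+\dots+a_kx_k=cy_1^{n_1}\cdots y_l^{n_l}$ with $k,l\geq 2$ are partition regular. The criterion involves one condition for each completion of $\Q$. It completes the classification of the equations $ax+by=cw^mz^n$ begun by Farhangi and Magner, and shows that their open example $16x+17y=wz^8$ is partition regular. The proof is quantitative and gives that the $r$-colour Rado number of $x+y=wz$ is $\exp\exp(r^{1+o(1)})$. It combines a colouring of a group of ideles, a martingale argument that selects a scale, and a Fourier model for the values of the monomial that is bounded away from zero.
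\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Introduction and proof methods}

\section{Introduction}

This paper concerns monochromatic solutions of the equation
\begin{align}\label{eq:main}
a_1x_1+\dots+a_kx_k=c\,y_1^{n_1}\cdots y_l^{n_l}.
\end{align}
Here $k,l\geq 2$, the $a_i$ are nonzero integers, and $c,n_1,\dots,n_l$ are positive integers. An equation is \emph{partition regular} if every finite colouring of $\N$ admits a monochromatic solution whose coordinates are not all equal. We write
\begin{align*}
d\coloneqq n_1+\dots+n_l,\qquad n\coloneqq d-1,\qquad a_I\coloneqq\sum_{i\in I}a_i\quad(\emptyset\neq I\subseteq\{1,\dots,k\}).
\end{align*}

By Rado's theorem~\cite{rado}, a homogeneous linear equation in three or more variables is partition regular precisely when some of its coefficients sum to zero. No general criterion is available for nonlinear equations. Csikv\'ari, Gyarmati and S\'ark\"ozy~\cite{cgs} showed that $x+y=z^2$ is not partition regular and asked about $x+y=wz$, the simplest case of~\eqref{eq:main}. Bergelson~\cite{berg10} and Hindman~\cite{hindman} gave a positive answer using ultrafilters.

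We settle the question for all equations of the form~\eqref{eq:main}.

\begin{theorem}\label{MT1}
The equation~\eqref{eq:main} is partition regular if and only if one of the following holds.
\begin{enumerate}[\upshape(A)]
\item We have $a_I=0$ for some $I$.
\item Some $n_j$ equals $1$, some $a_i$ is positive, and for every prime $p$ there is a set $I$ such that $a_I/c$ is a nonzero $n$th power in $\Q_p$.
\end{enumerate}
\end{theorem}

The set $I$ in (B) may depend on $p$. The main difficulty is to show that (B) is sufficient, and this we do with a bound. Let $R_n(r)$ be the least $R$ such that every $r$-colouring of $\{1,\dots,R\}$ contains a monochromatic triple $i,j,i+nj$. It is finite by Rado's theorem, and at most $\exp(O_n(r^{O(1)}))$ by work of Cwalina and Schoen~\cite{cs}.

\begin{theorem}\label{MT2}
Assume {\upshape(B)}. There is a constant $C$, depending only on the equation, such that if
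\begin{align*}
N\geq\exp\bigl(R_n(r)^C\bigr),
\end{align*}
then every $r$-colouring of $\{1,\dots,N\}$ admits a monochromatic solution of~\eqref{eq:main} in pairwise distinct integers.
\end{theorem}

The closest earlier work is that of Farhangi and Magner~\cite{fm}, who studied
\begin{align}\label{eq:fm}
ax+by=cw^mz^n
\end{align}
over $\Z\setminus\{0\}$. For $m,n\geq2$ they proved that~\eqref{eq:fm} is partition regular exactly when $a+b=0$. For $m=1$ and $n$ odd they proved that it is partition regular exactly when one of $a/c$, $b/c$, $(a+b)/c$ is an $n$th power in $\Q$. For even $n$ their classification is incomplete, and they list $16x+17y=wz^8$ among the undecided equations. Theorem~\ref{MT1} decides all the remaining cases.

\begin{corollary}\label{cor:fm}
Let $a,b,c$ be nonzero integers and $n\geq1$. The equation $ax+by=cwz^n$ is partition regular over $\Z\setminus\{0\}$ if and only if, in each completion of $\Q$, one of $a/c$, $b/c$, $(a+b)/c$ is an $n$th power.
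\end{corollary}

Now $16$ is an eighth power in $\R$ and in $\Q_p$ for all odd $p$, and $16+17\equiv1\pmod{32}$ is an eighth power in $\Q_2$. So $16x+17y=wz^8$ is partition regular, although none of $16,17,33$ is a rational eighth power. In the same way, $13x_1+17x_2+221x_3=wz^2$ is partition regular, although no sum of its coefficients on the left is a square.

General necessary conditions for partition regularity were found by Di Nasso and Luperi Baglini~\cite{dnlb} and by Barrett, Lupini and Moreira~\cite{blm}. A complete criterion for a different nonlinear family, that of diagonal forms in many variables, is due to Chow, Lindqvist and Prendiville~\cite{clp}.

\subsection{An application to the Rado number of \texorpdfstring{$x+y=wz$}{x+y=wz}}

Let $N(r)$ be the least $N$ such that every $r$-colouring of $\{1,\dots,N\}$ contains distinct $x,y,w,z$ of one colour with $x+y=wz$. Let $S(r)\coloneqq R_1(r)$ be the Schur number.

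\begin{theorem}\label{MT3}
There is an absolute constant $C$ such that, for $r\geq6$,
\begin{align*}
2^{S(r-5)}\leq N(r)\leq\exp\bigl(S(r)^C\bigr).
\end{align*}
In particular, $r\ll\log\log N(r)\ll r\log r$.
\end{theorem}

The ultrafilter proofs supply no explicit bound for $N(r)$, and we know of no earlier bound of doubly exponential strength. For comparison, Green and Sawhney~\cite{gs} obtained the bound $\exp\exp(r^{50})$ for the different pattern $\{x+y,xy\}$.

\section{Proof methods and limitations}

\subsection{Solving the equation one place at a time}

The following outline is informal. Take the equation $16x+17y=wz^8$. If $y$ is much smaller than $x$ at some place of $\Q$, then at that place the equation is approximately $16x=wz^8$. If $y$ is very close to $x$, it is approximately $33x=wz^8$. We arrange for the second alternative at the prime $2$, and for the first at the real place and at the odd primes up to a cut-off $K$. At each of these places the coefficient is an eighth power $\zeta^8$. After dividing the variables by $\zeta$, we are left with the multiplicative equation $x=wz^8$, to which Rado's theorem applies.

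The element $\zeta$ is not rational, so this argument takes place in $\R_{>0}\times\prod_{p\leq K}\Q_p^\times$. We cut this group into small cells and give each cell the most common colour among the integers that it contains. This produces cells of one colour in which the equation holds approximately. It remains to turn an approximate solution into an exact one.

\subsection{Discussion of the Key Propositions}

Key Proposition~\ref{KP2} does this by the circle method. We replace the counting function of the values $wz^n$ by its convolution with a short progression. A bilinear estimate shows that the two are close in Fourier space. Suppose that the colour is present in most of the subcells of the cells of $w$ and $z$. Then the convolution is bounded below at \emph{every} point of the target progression. Hence we need to know nothing about the sets in which the $x_i$ lie beyond their density. Smoothing by convolution in this way goes back to Green's transference principle~\cite{green}, and a pointwise lower bound for the smoothed function is also the basis of the work of Matom\"aki and Shao~\cite{ms}.

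Key Proposition~\ref{KP1} provides a scale at which the colour is spread out in this sense, and at which it also recurs among the much smaller numbers needed for $y$. The proof is a martingale form of the familiar fact that porous sets are small. The probability of failure decays exponentially in the number of scales, so $O(\log R_n(r))$ scales suffice. The levels of successive scales grow geometrically, and this leads to the power of $R_n(r)$ in Theorem~\ref{MT2}.

The general plan of pairing a Fourier-analytic count with a Ramsey theorem on an auxiliary group was used for sums and products in $\mathbb{F}_p$ by Green and Sanders~\cite{gsa}.

\subsection{Limitations}

We need two linear variables for Parseval's identity and two variables in the monomial for the bilinear estimate. The method says nothing about the colour of the common value of the two sides of~\eqref{eq:main}. In case (A) we rely on known recurrence theorems, and there we claim neither a bound nor pairwise distinct variables.

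\section{Notation}

\subsection{Asymptotic notation}

Implied constants may depend on the equation~\eqref{eq:main} and on nothing else. The same is true of the large constant $C$, whose value changes between occurrences. We write $e(\theta)=e^{2\pi i\theta}$ and $\widehat f(\theta)=\sum_mf(m)e(\theta m)$, and $\|\theta\|$ is the distance from $\theta$ to $\Z$.

\begin{convention}\label{conv}
In the rest of this section and in the statements and proofs of the Key Propositions, we assume {\upshape(B)} with $n_1=1$. For each place $v$ of $\Q$ we fix a set $I_v$ and an element $\zeta_v\in\Q_v^\times$ with
\begin{align*}
a_{I_v}=c\,\zeta_v^n,\qquad\zeta_\infty>0.
\end{align*}
\end{convention}

\subsection{Parameters}

We use the constants
\begin{align}\label{eq:constants}
\eta_1\coloneqq8^{-6k-6},\qquad\eta\coloneqq\frac{\eta_1}{16nl},\qquad B\coloneqq\frac6{\eta_1},\qquad D\coloneqq2B(d+1).
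\end{align}
Let $K,J,R,T$ be positive integers with $R\geq2$. We always assume that $K$ is large in terms of the equation; in particular it exceeds $c$ and all $|a_I|$. Put
\begin{align*}
W\coloneqq\prod_{p\leq K}p,\qquad\lambda_j\coloneqq KD^j\quad(0\leq j\leq J),\qquad\Lambda\coloneqq\lambda_J,\qquad T_\infty\coloneqq\lceil4RT\log W\rceil.
\end{align*}
We also assume throughout that $T\geq\Lambda$.

\subsection{The group}

Let $\mathbb{G}\coloneqq\R_{>0}\times\prod_{p\leq K}\Q_p^\times$. It contains $\N$, embedded diagonally, and the element $\zeta=(\zeta_v)_v$. For $\xi\in\mathbb{G}$ set
\begin{align*}
q(\xi)\coloneqq\prod_{p\leq K}p^{v_p(\xi_p)}.
\end{align*}
Then $q(c)=c$ and $q(\zeta)\asymp1$.

Let $G\subseteq\mathbb{G}$ be the subgroup of those $\xi$ for which
\begin{align*}
\xi_p\in p^{e_{I_p}}(1+p^2\Z_p)\qquad(p\leq K)
\end{align*}
with some integers $e_I$, one for each set $I$ that occurs among the $I_p$. There are fewer than $2^k$ of these integers. The Haar measure $\vol$ on $G$ is the product of $d\xi_\infty/\xi_\infty$, counting measure in the $e_I$, and the usual measures on the groups $1+p^2\Z_p$. For measurable $E\subseteq G$ and $j\geq1$ we have
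\begin{align}\label{eq:power}
\vol\{\xi\in G:\xi^j\in E\}\leq\vol(E).
\end{align}
Indeed, the real coordinate contributes a factor $1/j$, the $e_I$ contribute at most $1$, and the $p$-adic units contribute at most $\prod_pp^{v_p(j)}=j$.

For $1\leq i\leq k$ define $h_i\in G$ by
\begin{align*}
(h_i)_v\coloneqq\begin{cases}1&\text{if }i\in I_v,\\p&\text{if }v=p\text{ and }i\notin I_p,\\1/W&\text{if }v=\infty\text{ and }i\notin I_\infty.\end{cases}
\end{align*}
Multiplication by $h_i$ makes an element smaller at just those places where $x_i$ should be negligible.

\subsection{Cells}

For an integer $\mu\geq2$ and $\xi\in G$, the \emph{cell of level $\mu$} containing $\xi$ is
\begin{align*}
\cC_\mu(\xi)\coloneqq\bigl\{\xi'\in G:\ \lfloor W^\mu\log\xi'_\infty\rfloor=\lfloor W^\mu\log\xi_\infty\rfloor,\ \ \xi'_p\in\xi_p(1+p^\mu\Z_p)\text{ for }p\leq K\bigr\}.
\end{align*}
It has measure $W^{-2\mu}$, and the cells of the various levels form nested partitions of $G$. The \emph{density} of a set $E$ in a cell $\cC$ is $\vol(E\cap\cC)/\vol(\cC)$. We work inside the box
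\begin{align*}
\Gamma\coloneqq\{\xi\in G:\ T\leq e_I<2RT\text{ for all }I,\ \ T_\infty\leq\log\xi_\infty<2RT_\infty\},
\end{align*}
which is a union of cells of any given level.

To a cell $\cC$ we attach the set of integers $[\cC]\coloneqq\N\cap\zeta\cC$. Let $\xi\in\Gamma$ and $K\leq\mu\leq\Lambda$. By the Chinese remainder theorem, $[\cC_\mu(\xi)]$ is the intersection of a residue class modulo $q(\zeta\xi)W^\mu$ with an interval of length $(1+O(W^{-\mu}))(\zeta\xi)_\infty W^{-\mu}$. Since $(\zeta\xi)_\infty/q(\zeta\xi)\gg W^{2RT}$, it follows that
\begin{align}\label{eq:count}
\bigl|[\cC_\mu(\xi)]\bigr|=\bigl(1+O(W^{-1})\bigr)\frac{(\zeta\xi)_\infty}{q(\zeta\xi)W^{2\mu}}\geq W^T.
\end{align}
In particular, if such a cell is divided into subcells of a level at most $\Lambda$, then each subcell receives between half and twice the average number of integers.

\section{Key Propositions}

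Both Key Propositions are phrased in terms of the following notion.

\begin{definition}[Good level]\label{def:good}
Let $E\subseteq\Gamma$ be a union of cells of level $\Lambda$, and let $\delta>0$. A level $\lambda\in\{\lambda_0,\dots,\lambda_{J-1}\}$ is \emph{$(E,\delta)$-good} for $\xi\in\Gamma$ if the following hold.
\begin{enumerate}[\upshape(G1)]
\item The set $E$ has density at least $\delta$ in a proportion at least $1-\eta$ of the cells of level $D\lambda$ contained in $\cC_\lambda(\xi)$.
\item We have $\|W^\lambda\log\xi_\infty\|\geq\eta_1/4$.
\item For each $1\leq i\leq k$ there is an integer $t\in[2\lambda,B\lambda]$ such that $E$ has density at least $\delta$ in $\cC_{2\lambda}(\xi h_i^t)$.
\end{enumerate}
\end{definition}

The first Key Proposition says that most levels are good for nearly every point of $E$. It is essential that the bounds for $J$ and $\delta$ do not depend on $K$.

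\begin{keyprop}[Most levels are good]\label{KP1}
Let $0<\varepsilon<1/2$, and suppose that
\begin{align*}
J\geq C\log(1/\varepsilon),\qquad0<\delta\leq\frac{\varepsilon}{CJ},\qquad T\geq\frac{C\Lambda}{\varepsilon}.
\end{align*}
Let $E\subseteq\Gamma$ be a union of cells of level $\Lambda$. Then every $\xi\in E$ outside a set of measure $\varepsilon\vol(\Gamma)$ has more than $2J/3$ levels that are $(E,\delta)$-good.
\end{keyprop}

The second one passes from cells to integers.

\begin{keyprop}[From cells to solutions]\label{KP2}
Let $0<\delta<1/2$ and $K\geq\delta^{-C}$. Let $E\subseteq\Gamma$ be a union of cells of level $\Lambda$, and let $A\subseteq\N$ satisfy $|A\cap[\cC]|\geq\delta|[\cC]|$ for each of these cells $\cC$. Suppose that $w$, $z$ and $wz^n$ lie in $\Gamma$ and have a common $(E,\delta)$-good level. Then~\eqref{eq:main} has a solution in pairwise distinct elements of $A$.
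\end{keyprop}

\part{Colourings and local conditions}

\section{Proof of Theorems~\ref{MT1} and~\ref{MT2} assuming Key Propositions}

\subsection{The main proof}

\begin{proof}[Proof of Theorem~\ref{MT2}]
We may assume that $n_1=1$. Put $R\coloneqq R_n(r)$, so that $R>r$, and put $\varepsilon\coloneqq(2R)^{-2^k-2}$. We choose the remaining parameters in the following order, each so as to satisfy the hypotheses of the Key Propositions. First take $J\ll\log R$. Next take $\delta=R^{-O(1)}$ with $\delta<1/(2r)$, and then $K=R^{O(1)}$. Now $\Lambda=KD^J=R^{O(1)}$, so we can finally take $T=R^{O(1)}$.

As $\log W\ll K$, all integers in $\zeta\Gamma$ are at most $\zeta_\infty\exp(2RT_\infty)\leq\exp(R^C)\leq N$. Give each cell $\cC\subseteq\Gamma$ of level $\Lambda$ a colour that is most frequent in $[\cC]$. This partitions $\Gamma$ into sets $E_1,\dots,E_r$. Apply Key Proposition~\ref{KP1} to each of them, and let $\mathcal{E}$ be the union of the exceptional sets. Then $\vol(\mathcal{E})\leq r\varepsilon\vol(\Gamma)$.

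Let $g$ be uniformly distributed in
\begin{align*}
\Gamma_0\coloneqq\{\xi\in G:\ T\leq e_I<2T\text{ for all }I,\ \ T_\infty\leq\log\xi_\infty<2T_\infty\}.
\end{align*}
The powers $g,g^2,\dots,g^R$ lie in $\Gamma$. By~\eqref{eq:power}, the probability that one of them lies in $\mathcal{E}$ is at most
\begin{align*}
R\,\frac{\vol(\mathcal{E})}{\vol(\Gamma_0)}\leq Rr\varepsilon(2R)^{2^k}<1.
\end{align*}
Fix $g$ for which none does. By the definition of $R$, there are $i,j$ with $i+nj\leq R$ such that $w=g^i$, $z=g^j$ and $wz^n=g^{i+nj}$ lie in the same set $E_s$. Each of these three points has more than $2J/3$ levels that are $(E_s,\delta)$-good, so they have one in common. We conclude by Key Proposition~\ref{KP2}, with $A$ the $s$th colour class.
\end{proof}

\subsection{A vanishing sum of coefficients}

\begin{lemma}\label{lem:A}
If {\upshape(A)} holds, then~\eqref{eq:main} is partition regular.
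\end{lemma}

\begin{proof}
Recall that an IP set is the set of finite sums of distinct terms of an infinite sequence in $\N$. We use two known results. In any finite colouring of $\N$, some class $A$ has positive upper density and contains an IP set (see~\cite{berg96}). Moreover, if $A$ has positive upper density and $P\in\Z[t]$ has $P(0)=0$, then every IP set contains an element $t$ with $P(t)\in A-A$ (see~\cite{bfm}).

Suppose that $a_I=0$ and, without loss of generality, that $1\in I$. Put
\begin{align*}
P(t)\coloneqq\frac1{a_1}\Bigl(ct^d-t\sum_{i\notin I}a_i\Bigr).
\end{align*}
Let $M$ be a positive multiple of $a_1$ that exceeds every real root of $P$. Every IP set contains an IP set of multiples of $M$, and $P(Mt)$ has integer coefficients. Hence there are $t,x,x'\in A$ with $x'-x=P(t)\neq0$. Take $x_1=x'$, take $x_i=x$ for $i\in I\setminus\{1\}$, and set all the other variables equal to $t$.
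\end{proof}

\subsection{The local obstructions}

The colourings in the next proof are of a standard kind; compare~\cite{rado,cgs,fm}.

\begin{lemma}\label{lem:nec}
If~\eqref{eq:main} is partition regular and {\upshape(A)} fails, then {\upshape(B)} holds.
\end{lemma}

\begin{proof}
Since there is a solution in $\N$, some $a_i$ is positive.

Fix a prime $p$. Let $M$ be a multiple of $n$ that exceeds $2v_p(n)+v_p(a_I)$ for all $I$. Colour $t\in\N$ by the residues of $v_p(t)$ modulo $M$ and of $tp^{-v_p(t)}$ modulo $p^M$. Consider a monochromatic solution, and let $u$ represent its second residue. Let $f$ be the least of the $v_p(x_i)$, and let $I$ be the set of indices at which it is attained. The two sides of~\eqref{eq:main} then lie in
\begin{align*}
p^f(a_Iu+p^M\Z_p)\qquad\text{and}\qquad c\,p^{f'}(u^d+p^M\Z_p),
\end{align*}
where $f'\equiv df\pmod M$. Therefore $a_I/c\in p^{f'-f}u^n(1+p^{2v_p(n)+1}\Z_p)$. Since $n\mid f'-f$, Hensel's lemma shows that $a_I/c$ is an $n$th power in $\Q_p$.

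Finally, suppose that every $n_j$ is at least $2$. Let $\omega>0$ be small, let $M\geq\omega^{-2}+1$ be an integer, and let $t_0$ be large. Give each $t<t_0$ a colour of its own, and colour $t\geq t_0$ by the residues of
\begin{align*}
\lfloor\omega^{-1}\log t\rfloor\qquad\text{and}\qquad\lfloor\omega^{-1}\log\log t\rfloor
\end{align*}
modulo $M$. If $t\geq t'\geq t_0$ have the same colour, then each of the ratios $t'/t$ and $\log t'/\log t$ lies in $(0,\omega]\cup[1-\omega,1]$.

In a non-constant monochromatic solution all the variables are at least $t_0$. Let $x=\max x_i$ and $y=\max y_j$. The left-hand side of~\eqref{eq:main} is $(a_I+O(\omega))x$ for some $I$, and $a_I\neq0$. Hence $\log x=\sum_jn_j\log y_j+O(1)$. It follows that $\log x/\log y$ is within $O(\omega+1/\log t_0)$ of a nonempty subsum of the $n_j$, and so lies in $[3/2,d+1]$. For small $\omega$ this is impossible, as $x$ and $y$ have the same colour.
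\end{proof}

Theorem~\ref{MT1} follows from Theorem~\ref{MT2} and Lemmas~\ref{lem:A} and~\ref{lem:nec}.

\begin{proof}[Proof of Corollary~\ref{cor:fm}]
If $a+b=0$, both conditions hold, so assume that $a+b\neq0$. A colouring may separate the two signs. Thus the equation is partition regular over $\Z\setminus\{0\}$ if and only if it, or the equation with $(-1)^nc$ in place of $c$, is partition regular over $\N$. These two equations have the same $p$-adic conditions. For odd $n$, one of them satisfies the sign condition in (B), and every real number is an $n$th power. For even $n$, the sign condition says that one of $a/c$, $b/c$, $(a+b)/c$ is positive.
\end{proof}

\section{An application -- Proof of Theorem~\ref{MT3}}

The upper bound is a case of Theorem~\ref{MT2}. For the lower bound, let $S=S(r-5)$ and fix a colouring $\chi$ of $\{1,\dots,S-1\}$ with $r-5$ colours and no monochromatic triple $i,j,i+j$. We colour the integers up to $2^{20(S-1)}$, a number which is at least $2^S$.

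Three new colours are used for $\{1,\dots,4\}$, $\{5,\dots,15\}$ and $\{16,\dots,64\}$. None of these sets contains a solution of $x+y=wz$ in distinct integers. For $t>64$ put $\phi(t)\coloneqq(\log_2t)/20$, so that $\phi(t)>0.3$. If $|\phi(t)-j|\leq0.3$ for an integer $j$, give $t$ the colour $\chi(j)$. Otherwise use one of two further colours, according as the fractional part of $\phi(t)$ lies in $(0.3,0.5]$ or in $(0.5,0.7)$.

If $x+y=wz$ and $x\geq y$, then
\begin{align*}
0<\phi(w)+\phi(z)-\phi(x)\leq0.05.
\end{align*}
For the colours of $\chi$ this would give a monochromatic triple $i,j,i+j$, because $3\cdot0.3+0.05<1$. For the last two colours it would place $\phi(x)$ modulo $1$ in $(0.55,1)$ and in $(0.95,1.4)$ respectively, which is again impossible. Hence $N(r)\geq2^S$.

The last assertion of the theorem follows from Schur's bounds $3^r/2\leq S(r)\leq3\,r!$; see~\cite{schur}.\qed

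\part{Choosing a level and counting solutions}

\section{A martingale argument -- Proof of Key Proposition~\ref{KP1}}

\subsection{Uneven steps}

\begin{lemma}\label{lem:mart}
Let $\mathcal{F}_0\subseteq\dots\subseteq\mathcal{F}_m$ be finite $\sigma$-algebras on a probability space, and let $s>0$.
\begin{enumerate}[\upshape(a)]
\item Let $E$ be an event and $f_j\coloneqq\mathbb{P}(E\mid\mathcal{F}_j)$. Call a step $j<m$ \emph{uneven} at those points where
\begin{align*}
\mathbb{P}(f_{j+1}<f_j/4\mid\mathcal{F}_j)>\eta.
\end{align*}
The probability that $E$ occurs and at least $s$ steps are uneven is at most $(1-\eta/8)^s$.
\item For $j<m$ let $\mathcal{B}_j\in\mathcal{F}_{j+1}$ satisfy $\mathbb{P}(\mathcal{B}_j\mid\mathcal{F}_j)\leq\eta_1$. The probability that at least $s$ of the $\mathcal{B}_j$ occur is at most $2^m\eta_1^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
On an atom of $\mathcal{F}_j$ where $f_j>0$, the ratio $V=f_{j+1}/f_j$ has mean $1$. Therefore
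\begin{align*}
\mathbb{E}\sqrt V=1-\tfrac12\mathbb{E}\bigl(1-\sqrt V\bigr)^2.
\end{align*}
This is always at most $1$, and it is at most $1-\eta/8$ if the step is uneven. Where $f_j=0$ we also have $f_{j+1}=0$. Let $U_j$ be the number of uneven steps before $j$, and note that $U_{j+1}$ is $\mathcal{F}_j$-measurable. We have shown that $\sqrt{f_j}\,(1-\eta/8)^{-U_j}$ is a supermartingale. Hence
\begin{align*}
\mathbb{P}(E,\ U_m\geq s)=\mathbb{E}\bigl(f_m1_{U_m\geq s}\bigr)\leq(1-\eta/8)^s\,\mathbb{E}\bigl(\sqrt{f_m}\,(1-\eta/8)^{-U_m}\bigr)\leq(1-\eta/8)^s.
\end{align*}

For (b), any $\lceil s\rceil$ given events $\mathcal{B}_j$ all occur with probability at most $\eta_1^s$, and there are at most $2^m$ choices of them.
\end{proof}

\subsection{Conditions (G1) and (G2)}

Put $s\coloneqq J/(6k+6)$, so that $\eta_1^s=8^{-J}$. All measures in the rest of this section are relative to $\vol(\Gamma)$.

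Let $E'$ be the set of $\xi\in E$ such that $E$ has density at least $4\delta$ in both $\cC_{\lambda_j}(\xi)$ and $\cC_{2\lambda_j}(\xi)$ for every $j<J$. Each of these $2J$ conditions removes a set of measure at most $4\delta$. So $E\setminus E'$ has measure at most $8J\delta$.

Apply Lemma~\ref{lem:mart} on $\Gamma$ with $m=J$ and with $\mathcal{F}_j$ generated by the cells of level $\lambda_j$. If $\xi\in E'$ and step $j$ is not uneven at $\xi$, then (G1) holds for $\lambda=\lambda_j$. Let $\mathcal{B}_j$ be the union of the cells of level $\lambda_{j+1}$ that contain a point at which (G2) fails for $\lambda=\lambda_j$. Then
\begin{align*}
\mathbb{P}(\mathcal{B}_j\mid\mathcal{F}_j)\leq\eta_1/2+2/W\leq\eta_1.
\end{align*}
Thus, for $\xi\in E'$ outside a set of measure $(1-\eta/8)^s+2^{-J}$, each of (G1) and (G2) fails at fewer than $s$ levels.

\subsection{Condition (G3)}

Fix $i$. It suffices to find $t\in[2\lambda,B\lambda]$ with $\xi h_i^t\in E'$. If $h_i=1$, any $t$ will do for $\xi\in E'$, so assume that $h_i\neq1$.

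Each orbit $\{\xi h_i^t:t\in\Z\}$ meets $\Gamma$ in a finite interval of values of $t$. Starting from the left, cut this interval into blocks of length $\Lambda$. A point $\xi$ that is left over satisfies $\xi h_i^\Lambda\notin\Gamma$, so these points have measure $O(\Lambda/T)$.

Consider one block, with the uniform probability measure. Since $B\mid D$, we can divide it successively into intervals of lengths
\begin{align*}
B\lambda_{J-1},\ \lambda_{J-1},\ B\lambda_{J-2},\ \lambda_{J-2},\ \dots,\ B\lambda_0,\ \lambda_0.
\end{align*}
This gives a filtration with $m=2J$ steps, and we apply Lemma~\ref{lem:mart} to the event $E'$. Consider the step at which an interval of length $B\lambda_j$ is divided into $B$ pieces of length $\lambda_j$. Call a point \emph{late} at this step if it lies in one of the last $\lfloor\eta B\rfloor+3$ pieces. This has conditional probability at most $\eta+3/B\leq\eta_1$.

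Suppose that $\xi\in E'$ is not late at this step and that the step is not uneven at $\xi$. The interval of length $B\lambda_j$ containing $\xi$ meets $E'$, so at most $\eta B$ of its pieces miss $E'$. More than $\eta B$ pieces lie three or more positions to the right of the piece containing $\xi$. One of them therefore meets $E'$, and this gives the required $t\in[2\lambda_j,B\lambda_j]$.

We now integrate over the blocks, using the invariance of $\vol$ under $h_i$. For $\xi\in E'$ outside a set of measure $(1-\eta/8)^s+2^{-J}+O(\Lambda/T)$, the $i$th condition in (G3) fails at fewer than $s$ levels.

\subsection{Conclusion}

Altogether we have removed from $E$ a set of measure
\begin{align*}
\ll J\delta+(1-\eta/8)^s+2^{-J}+\Lambda/T,
\end{align*}
which is at most $\varepsilon$ if the constant $C$ is large enough. For each remaining point, fewer than $(2k+2)s=J/3$ levels fail to be good.\qed

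\section{A model bounded below -- Proof of Key Proposition~\ref{KP2}}

\subsection{A bilinear estimate}

We use the following consequence of a lemma of Green and Tao~\cite[Lemma 4.5]{gt}.

\begin{lemma}\label{lem:gt}
Let $g(t)=\gamma t^f+\cdots$ be a real polynomial of degree at most $f$, where $1\leq f\leq d$. Let $0<\beta<1/2$, $0<\omega\leq\beta/2$ and $S\geq\beta^{-C}$. Suppose that $g(t)$ lies modulo $1$ in a fixed arc of length $\omega$ for at least $\beta S$ integers $1\leq t\leq S$. Then $\|b\gamma\|\leq\omega\beta^{-C}S^{-f}$ for some integer $1\leq b\leq\beta^{-C}$.
\end{lemma}

\begin{lemma}\label{lem:bilinear}
Let $0<\kappa<1/2$. For $1\leq j\leq l$, let $P_j$ be a progression with difference $q_j$ and with $S_j\geq\kappa^{-C}$ terms, and let $|f_j|\leq1$. Suppose that
\begin{align*}
\Bigl|\mathbb{E}_{y_1\in P_1,\dots,y_l\in P_l}\,f_1(y_1)\cdots f_l(y_l)\,e\bigl(\theta y_1y_2^{n_2}\cdots y_l^{n_l}\bigr)\Bigr|\geq\kappa.
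\end{align*}
Then there is an integer $1\leq b\leq\kappa^{-C}$ such that
\begin{align*}
\Bigl\|b\theta\prod_jq_j^{n_j}\Bigr\|\leq\kappa^{-C}\prod_jS_j^{-n_j}.
\end{align*}
\end{lemma}

\begin{proof}
We claim that for each $2\leq j\leq l$ there is an integer $1\leq b\leq\kappa^{-O(1)}$ with the following property. For a proportion $\kappa^{O(1)}$ of the tuples $(y_j,\dots,y_l)$, the number
\begin{align*}
b\theta\prod_{i<j}q_i^{n_i}\prod_{i\geq j}y_i^{n_i}
\end{align*}
lies modulo $1$ in a fixed arc of length $\kappa^{-O(1)}\prod_{i<j}S_i^{-n_i}$.

For $j=2$, apply the Cauchy--Schwarz inequality to remove $f_1$. Then fix one of the two resulting copies of $(y_2,\dots,y_l)$ and sum the geometric series in $y_1$. This gives the claim with $b=1$, proportion $\kappa^2/2$ and length $2\kappa^{-2}S_1^{-1}$.

Assume the claim for $j$. For a proportion $\kappa^{O(1)}$ of the tuples $(y_{j+1},\dots,y_l)$, it holds for a proportion $\kappa^{O(1)}$ of the $y_j\in P_j$. For each such tuple we parametrise $P_j$ and apply Lemma~\ref{lem:gt}, whose hypotheses hold because $S_1,S_j\geq\kappa^{-C}$. We then keep the tuples that give the most popular multiplier. If $j<l$, this proves the claim for $j+1$. If $j=l$, it proves the lemma.
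\end{proof}

\subsection{The linear variables}

Let $\lambda$ be the common good level of $w$, $z$ and $X\coloneqq wz^n$. Put
\begin{align*}
\sigma\coloneqq(B+3)\lambda,\qquad\rho\coloneqq(d+1)\sigma,\qquad\mu\coloneqq D\lambda,
\end{align*}
so that $\rho<\mu\leq\Lambda$.

In each cell of level $\Lambda$, distribute the elements of $A$ as evenly as possible among $k+l$ sets. This gives pairwise disjoint subsets $A_1,\dots,A_k,A_1',\dots,A_l'$ of $A$. By~\eqref{eq:count}, whenever $E$ has density at least $\delta$ in a cell $\cC$ of level between $K$ and $\Lambda$, each of these sets contains a proportion at least
\begin{align*}
\alpha\coloneqq\frac{\delta^2}{4(k+l)}
\end{align*}
of $[\cC]$. It suffices to solve~\eqref{eq:main} with $x_i\in A_i$ and $y_j\in A_j'$.

Define $\Phi:G^l\to\mathbb{G}$ and $Y\in\mathbb{G}$ by
\begin{align*}
\Phi(\xi_1,\dots,\xi_l)\coloneqq c\prod_j(\zeta\xi_j)^{n_j},\qquad Y\coloneqq\Phi(w,z,\dots,z).
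\end{align*}
By Convention~\ref{conv}, at every place $v$ under consideration we have
\begin{align}\label{eq:Y}
Y_v=a_{I_v}(\zeta X)_v.
\end{align}
We shall use progressions at two scales. Their differences, lengths and numbers of terms are
\begin{align*}
Q&\coloneqq q(Y)W^\sigma,&L&\coloneqq Y_\infty W^{-\sigma},&H&\coloneqq\lfloor L/Q\rfloor,\\
Q_1&\coloneqq q(Y)W^\rho,&L_1&\coloneqq Y_\infty W^{-\rho},&H_1&\coloneqq\lfloor L_1/Q_1\rfloor.
\end{align*}
By~\eqref{eq:count} and~\eqref{eq:Y}, both $H$ and $H_1$ are $\gg W^T$, and $H_1\asymp HW^{-2(\rho-\sigma)}$.

Let $t_i$ be given by (G3) for $X$. The difference of the progression $[\cC_{2\lambda}(Xh_i^{t_i})]$ divides $q(\zeta X)W^{(B+2)\lambda}$, and hence divides $Q$. The progression spans an interval of length $\gg Y_\infty W^{-(B+2)\lambda}=W^\lambda L$. Apart from a proportion $O(W^{-\lambda})$, it can therefore be partitioned into progressions with difference $Q$ and $H$ terms. One of these, say $P_i$, satisfies $|A_i\cap P_i|\geq\alpha H/2$. Put
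\begin{align*}
F(m)\coloneqq\bigl|\{(x_1,\dots,x_k):\ x_i\in A_i\cap P_i,\ \ a_1x_1+\dots+a_kx_k=m\}\bigr|.
\end{align*}
Using Parseval's identity in two of the variables, we have
\begin{align}\label{eq:F}
\sum_mF(m)\gg\alpha^kH^k,\qquad\int_0^1|\widehat F(\theta)|\,d\theta\leq H^{k-1}.
\end{align}

Let $m_0\coloneqq\sum_ia_i\min P_i$. At a prime $p\leq K$, the integer $\min P_i$ lies in $(\zeta X)_p(1+p^{2\lambda}\Z_p)$ if $i\in I_p$, and in $(\zeta X)_p\,p^{2\lambda}\Z_p$ otherwise. At the real place it is $(\zeta X)_\infty(1_{i\in I_\infty}+O(W^{-2\lambda}))$. Since $v_p(a_{I_p})\leq\lambda$, we obtain from~\eqref{eq:Y} that
\begin{align}\label{eq:m0}
m_0\in Y_p(1+p^\lambda\Z_p)\quad(p\leq K),\qquad m_0=Y_\infty\bigl(1+O(W^{-2\lambda})\bigr).
\end{align}
Writing $a\coloneqq\sum_i|a_i|$, we see that $F$ is supported on the integers $m$ with
\begin{align}\label{eq:supp}
m\equiv m_0\pmod Q,\qquad|m-m_0|\leq aL.
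\end{align}

\subsection{The model}

Let
\begin{align*}
\Omega\coloneqq\bigl\{\xi\in\mathbb{G}:\ \xi_p\in m_0(1+p^\sigma\Z_p)\text{ for }p\leq K,\ \ |\xi_\infty-m_0|\leq(a+1)L\bigr\}.
\end{align*}
Write $\cC^{(1)}\coloneqq\cC_\lambda(w)$ and $\cC^{(j)}\coloneqq\cC_\lambda(z)$ for $2\leq j\leq l$, and let $N_j\coloneqq|[\cC^{(j)}]|$. Let $\mathcal{P}$ be the set of tuples $(\mathcal{D}_1,\dots,\mathcal{D}_l)$ of cells $\mathcal{D}_j\subseteq\cC^{(j)}$ of level $\sigma$ such that $\Phi(\mathcal{D}_1\times\dots\times\mathcal{D}_l)$ meets $\Omega$. Define
\begin{align*}
\nu(m)\coloneqq\sum_{(\mathcal{D}_1,\dots,\mathcal{D}_l)\in\mathcal{P}}\bigl|\{(y_1,\dots,y_l):\ y_j\in A_j'\cap[\mathcal{D}_j],\ \ cy_1^{n_1}\cdots y_l^{n_l}=m\}\bigr|.
\end{align*}
Our goal is to show that $\sum_m\nu(m)F(m)>0$.

Since $n_1=1$, the cells $\mathcal{D}_2,\dots,\mathcal{D}_l$ of a tuple in $\mathcal{P}$ determine the $p$-adic components of $\mathcal{D}_1$ and leave $O(1)$ choices for its real component. Hence $|\mathcal{P}|\ll W^{2(l-1)(\sigma-\lambda)}$, and
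\begin{align}\label{eq:mass}
\sum_{(\mathcal{D}_1,\dots,\mathcal{D}_l)\in\mathcal{P}}\ \prod_j\bigl|[\mathcal{D}_j]\bigr|\ll M,\qquad\text{where}\quad M\coloneqq N_1\cdots N_l\,W^{-2(\sigma-\lambda)}.
\end{align}

Let $u$ be the uniform probability measure on $\{0,Q_1,\dots,(H_1-1)Q_1\}$. The model for $\nu$ is the additive convolution $\nu*u$.

\begin{lemma}[The model is Fourier close]\label{lem:close}
Let $0<\kappa<1/2$ and $K\geq\kappa^{-C}$. Then $|\widehat\nu(\theta)-\widehat{\nu*u}(\theta)|\ll\kappa M$ for all $\theta\in\R$.
\end{lemma}

\begin{proof}
The difference equals $\widehat\nu(\theta)(1-\widehat u(\theta))$. If every tuple in $\mathcal{P}$ contributes at most $\kappa\prod_j|[\mathcal{D}_j]|$ in absolute value to $\widehat\nu(\theta)$, the claim follows from~\eqref{eq:mass}.

Otherwise we apply Lemma~\ref{lem:bilinear}, with $c\theta$ in place of $\theta$, to the progressions $[\mathcal{D}_j]$ of a tuple that contributes more. By~\eqref{eq:count}, their differences and numbers of terms satisfy $S_j\geq K$ and
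\begin{align*}
c\prod_jq_j^{n_j}=q(Y)W^{d\sigma},\qquad\prod_jS_j^{n_j}\asymp\frac{Y_\infty}{q(Y)W^{2d\sigma}}\asymp H_1W^{2\sigma}.
\end{align*}
We obtain an integer $1\leq b\leq K$ with
\begin{align*}
\|\theta b\,q(Y)W^{d\sigma}\|\ll\frac{K}{H_1W^{2\sigma}}.
\end{align*}
As $b\leq K\leq\sigma$, the number $W^\sigma/b$ is an integer. Multiplying by it gives $H_1\|\theta Q_1\|\ll KW^{-\sigma}\leq\kappa$. Thus $|1-\widehat u(\theta)|\ll\kappa$, and the claim again follows from~\eqref{eq:mass}.
\end{proof}

\begin{lemma}[The model is bounded below]\label{lem:lower}
If $m$ satisfies~\eqref{eq:supp}, then $\nu*u(m)\gg\alpha^lM/H$.
\end{lemma}

\begin{proof}
Call a cell of level $\mu$ \emph{rich} if $E$ has density at least $\delta$ in it. Let
\begin{align*}
\Theta\coloneqq\bigl\{\xi\in\mathbb{G}:\ \xi_p\in m(1+p^\rho\Z_p)\text{ for }p\leq K,\ \ m-\tfrac23L_1\leq\xi_\infty\leq m-\tfrac13L_1\bigr\}.
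\end{align*}
By~\eqref{eq:m0} and~\eqref{eq:supp}, we have $\Theta\subseteq\Omega$, and every $\xi\in\Theta$ satisfies
\begin{align}\label{eq:near}
(\xi/Y)_p\in1+p^\lambda\Z_p\quad(p\leq K),\qquad\log(\xi/Y)_\infty\ll W^{-2\lambda}.
\end{align}
Moreover, $\Theta/Y$ is a subset of $G$ of measure $\asymp W^{-2\rho}$. Put
\begin{align*}
Z\coloneqq\Bigl\{z'\in\cC_\lambda(z):\ |\log z'_\infty-\log z_\infty|\leq\frac{\eta_1}{8n}W^{-\lambda}\Bigr\}.
\end{align*}
By~\eqref{eq:constants}, we have $\vol(Z)\geq2l\eta\,W^{-2\lambda}$.

Fix $\xi\in\Theta$. Choose $\xi_2,\dots,\xi_l$ independently and uniformly from $Z$, and set
\begin{align*}
\xi_1\coloneqq w\,\frac\xi Y\prod_{j\geq2}\Bigl(\frac z{\xi_j}\Bigr)^{n_j},
\end{align*}
so that $\Phi(\xi_1,\dots,\xi_l)=\xi$. By~\eqref{eq:near}, we have $(\xi_1/w)_p\in1+p^\lambda\Z_p$ for $p\leq K$ and $|\log(\xi_1/w)_\infty|<\eta_1W^{-\lambda}/4$. Condition (G2) for $w$ now shows that $\xi_1\in\cC^{(1)}$.

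By (G1) for $w$ and $z$, the cells in $\cC^{(j)}$ that are not rich have total measure at most $\eta W^{-2\lambda}$. So for $j\geq2$ the point $\xi_j$ lies in such a cell with probability at most $1/(2l)$. The same bound holds for $\xi_1$, as we see by fixing $\xi_3,\dots,\xi_l$ and applying~\eqref{eq:power} to $\xi_2$. Thus, with probability at least $1/2$, all of $\xi_1,\dots,\xi_l$ lie in rich cells.

For fixed $\xi_2,\dots,\xi_l$, the map $\xi/Y\mapsto\xi_1$ is a translation of $G$. Integrating over $\xi\in\Theta$, we find that the points of $\cC^{(1)}\times\dots\times\cC^{(l)}$ whose coordinates lie in rich cells and whose image under $\Phi$ lies in $\Theta$ form a set of measure $\gg W^{-2\rho-2(l-1)\lambda}$. This set meets
\begin{align*}
\gg W^{2l\mu-2\rho-2(l-1)\lambda}
\end{align*}
products of $l$ rich cells.

Each such product lies within a tuple of $\mathcal{P}$, because $\Theta\subseteq\Omega$. It supplies
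\begin{align*}
\gg\alpha^lN_1\cdots N_l\,W^{-2l(\mu-\lambda)}
\end{align*}
tuples of integers $y_j\in A_j'$. For each of them, the value $m'=cy_1^{n_1}\cdots y_l^{n_l}$ satisfies $m'\in\xi_p(1+p^\mu\Z_p)$ for $p\leq K$ and $m'=\xi_\infty(1+O(W^{-\mu}))$, with some $\xi\in\Theta$. Since $\mu>\rho$, this gives $m'\equiv m\pmod{Q_1}$ and $m-0.9L_1<m'<m$. Hence $m-m'$ lies in the support of $u$, and
\begin{equation*}
\nu*u(m)\gg\frac{\alpha^lN_1\cdots N_l\,W^{-2(\rho-\lambda)}}{H_1}\asymp\frac{\alpha^lM}H.\qedhere
\end{equation*}
\end{proof}

\subsection{Conclusion}

By~\eqref{eq:F} and Lemma~\ref{lem:lower},
\begin{align*}
\sum_m\nu*u(m)F(m)\gg\alpha^{k+l}MH^{k-1}.
\end{align*}
By~\eqref{eq:F} and Lemma~\ref{lem:close},
\begin{align*}
\Bigl|\sum_m(\nu-\nu*u)(m)F(m)\Bigr|\leq\sup_\theta\bigl|\widehat\nu(\theta)-\widehat{\nu*u}(\theta)\bigr|\int_0^1|\widehat F(\theta)|\,d\theta\ll\kappa MH^{k-1}.
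\end{align*}
Take $\kappa$ to be a sufficiently small constant multiple of $\alpha^{k+l}$. Then $\kappa\geq\delta^{O(1)}$, so Lemma~\ref{lem:close} applies if the constant in the hypothesis $K\geq\delta^{-C}$ is large enough. It follows that $\sum_m\nu(m)F(m)>0$, which proves Key Proposition~\ref{KP2}.\qed

\end{document}
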